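# On the Chow ring of powers of double EPW quartics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazzanti proved the Beauville–Voisin–Franchetta conjecture for a double EPW quartic $Y$. The conjecture concerns all powers $Y^n$. We prove it for $n\le 4$ and every $Y$, and for $n\le 6$ unless $Y$ has Picard rank $18$ or $19$. The remaining cases with $n\le6$ are shown to be equivalent to the finite-dimensionality of the motive of $Y$. The Franchetta property is proved for $n\le 6$ without exception, and for the first eleven powers of Verra fourfolds and of $K3$ surfaces of degree $2$.

## 1. Introduction

### 1.1. Algebraic cycles on powers of hyperkähler varieties

Beauville and Voisin showed that, on a $K3$ surface, products of divisors and the second Chern class are all proportional to one zero-cycle [BV04]. This led to the conjecture that divisors and Chern classes on a hyperkähler variety generate a subring of the Chow ring that injects into cohomology [Bea07, Voi08].

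A cycle on a fibre of a smooth family is *generically defined* if it is restricted from the total space. These cycles form a ring $\mathrm{GDCH}^*$, and the family has the *Franchetta property* if this ring injects into cohomology for every fibre [FLV19, FLV21]. Laterveer and Vial combined the two questions.

**Conjecture 1.1** (Beauville–Voisin–Franchetta, [LV]). *Let $T$ be a fibre of the universal family over a moduli stack of polarised hyperkähler varieties. For every $n$, the map*
$$\mathrm{cl}\colon\langle \mathrm{CH}^1(T^n),\mathrm{GDCH}^*(T^n)\rangle\to H^*(T^n,\mathbb Q)$$
*is injective.*

### 1.2. The conjecture for powers of double EPW quartics

Double EPW quartics [IKKR17] form a $19$-dimensional family of hyperkähler fourfolds, and we take generically defined cycles with respect to their moduli stack. Mazzanti proved the statement of Conjecture 1.1 for them when $n=1$ [Maz26a, Thm. 1.3], and studied their zero-cycles further in [Maz26b]. We know of no earlier result for $n\geq2$.

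**Theorem 1.2** (Theorem 6.2). *Let $Y$ be a double EPW quartic of Picard rank $\rho$, and let $n\le 6$. If $(n,\rho)\notin\{(5,19),(6,18),(6,19)\}$, then*
$$\mathrm{cl}\colon\langle \mathrm{CH}^1(Y^n),\mathrm{GDCH}^*(Y^n)\rangle\to H^*(Y^n,\mathbb Q)$$
*is injective. In the three excluded cases, it is injective if and only if the Chow motive of $Y$ is finite-dimensional in the sense of Kimura and O'Sullivan.*

For generically defined cycles alone there are no exceptions.

**Theorem 1.3** (Theorem 5.3). *The family of $n$-th powers of double EPW quartics has the Franchetta property for $n\le6$.*

We do not prove finite-dimensionality in the three excluded cases, and we do not decide the conjecture for $n\geq7$. Remark 3.6 says where the argument stops.

### 1.3. Verra fourfolds and $K3$ surfaces of degree 2

Both theorems come from a computation on powers of the associated Verra fourfold, which also gives the following.

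**Theorem 1.4** (Theorem 5.3). *The families of $m$-th powers of Verra fourfolds and of $K3$ surfaces of degree $2$ have the Franchetta property for $m\le11$.*

The range in [Maz26a, Sec. 3] and [FLV19, Thm. 1.5] is $m\le3$. A Verra fourfold determines a $K3$ surface of degree $2$ together with a Brauer class. Its moduli space is therefore a finite cover of that of the surface, and the Franchetta property need not pass to finite covers. For this reason we use neither of these two results.

As in [FLV19], we project the total space of the family onto the space of configurations of $m$ points. Only Cayley–Bacharach configurations contribute. For $m\le11$, one of their two plane projections lies on a conic, and we show that over a conic the Brauer class creates no new cycles. For $m=12$ there is one more type of configuration, which lies on a curve of arithmetic genus one.

### 1.4. Structure

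Section 2 introduces the generic Verra fourfold and its motive. Section 3 treats configurations lying over a conic, and Section 4 treats the remaining configurations of twelve points. We prove the Franchetta property in Section 5 and Theorem 1.2 in Section 6.

### 1.5. Conventions

All fields contain $\mathbb C$. Chow groups and motives have rational coefficients, so the Chow group over a field is the Galois-invariant part of the Chow group over its algebraic closure. Motives are contravariant, with Lefschetz motive $\mathbb 1(-1)$. Over fields other than $\mathbb C$, cohomology means geometric $\ell$-adic cohomology. A glossary precedes the references.

## 2. The generic Verra fourfold

### 2.1. The construction

Let $\Pi=\mathbb P^2\times\mathbb P^2$, with coordinates $(x,y)$ and hyperplane classes $g_1,g_2$. Put $W=H^0(\Pi,\mathcal O(2,2))$ and $K=\mathbb C(W)$. Write $f\in W$ as ${}^ty\,F(x)\,y$, where $F$ is a symmetric $3\times3$ matrix of quadrics. Over $K$ we have the double covers
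$$X\colon w^2=f(x,y),\qquad S\colon z^2=\det F(x)$$
of $\Pi$ and of $\mathbb P^2$. The first is the generic Verra fourfold. It is a quadric surface bundle over the $x$-plane, and $S$ parametrises the rulings of its fibres.

A general plane sextic has the form $\det F$ [Bea00, Sec. 4]. Hence $F$ has rank at least $2$ everywhere, and $S$ is a $K3$ surface whose geometric Picard group is generated by the pull-back $H$ of a line.

The covering involutions of the factors of $X^m$ or $S^m$ will be called *sign changes*. On any scheme on which they act, $\mathrm{CH}(\cdot)^-$ is the subspace on which each of them acts by $-1$, and $\gamma^-$ is the projection of $\gamma$ to it. Define
$$\mathcal X_m=\{(f,(p_i,w_i)_{i\le m}) \mid f\in W,\ p_i=(x_i,y_i)\in\Pi,\ w_i\in\mathcal O(1,1)|_{p_i},\ w_i^2=f(p_i)\}.$$
Its generic fibre over $W$ is $X^m$, so $\mathrm{CH}(\mathcal X_m)^-\to \mathrm{CH}(X^m)^-$ is surjective.

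### 2.2. Cycles in fibrations

**Lemma 2.1.** *Let $V\to B$ be a morphism of schemes of finite type over a field. Let a finite group $G$ act on $V$ over $B$, and let $e\in\mathbb Q[G]$ be an idempotent. For each scheme-theoretic point $b\in B$, choose cycles on $V_b$ whose images under $e$ span $e\,\mathrm{CH}(V_b)$. Then the images of their closures span $e\,\mathrm{CH}(V)$.*

*Proof.* Use the localisation sequence and Noetherian induction on $B$. ∎

Thus the vanishing of $e\,\mathrm{CH}(V)$ can be tested on geometric fibres. The same is true of the surjectivity onto $e\,\mathrm{CH}(V)$ of an equivariant map composed of flat pull-backs and proper push-forwards over $B$.

**Lemma 2.2.** *Work over an algebraically closed field.*

(a) *The sign change of $\mathbb A^1$ acts trivially on the Chow groups and higher Chow groups of $\mathbb A^1\times V$.*

(b) *Let $m\ge4$ be even and let $Q\subset\mathbb A^m$ be the cone $\sum c_iw_i^2=0$, with all $c_i\neq0$. Then $\mathrm{CH}(Q)^-$ is spanned by $[\Lambda]^-$, for any maximal isotropic subspace $\Lambda$.*

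*Proof.* Part (a) is homotopy invariance. In (b), the vertex has class zero, so $\mathrm{CH}(Q)$ is the Chow group of the projective quadric modulo multiples of the hyperplane class. It is spanned by $[\Lambda]$ and the invariant class $[Q]$. ∎

A point of a tuple is *separated* by a space of sections if some section vanishes at all the other points of the tuple but not at this one. If $p_i$ is separated by $W$, then the fibre of $\mathcal X_m\to\Pi^m$ has a factor $\mathbb A^1$ with coordinate $w_i$. This fibre therefore has $\mathrm{CH}^-=0$.

### 2.3. Negligible cycles

Let $\pi$ and $\pi_X$ be the projectors onto the anti-invariant parts of the motives of $S$ and $X$, and put $\mathfrak t=(S,\pi)$. With $o=H^2/2$, we have
$$\pi=\Delta_S-o\times S-S\times o-\tfrac12H\times H. \tag{2.1}$$
Over $\mathbb C$, the following isomorphism is due to Laterveer [Lat20]. We need it over $K$, with control of its support.

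**Lemma 2.3.** *There is a cycle $\Theta$ supported on $S\times_{\mathbb P^2}X$ with ${}^t\Theta\circ\Theta=-\pi$ and $\Theta\circ{}^t\Theta=-\pi_X$. In particular, $(X,\pi_X)\cong\mathfrak t(-1)$.*

*Proof.* Over the generic point of $S$, the quadric has a distinguished ruling $\ell$ and an opposite ruling $\ell'$. Extend $\frac12(\ell-\ell')$ to a $3$-cycle $\Theta$ that is anti-invariant under both involutions. Then ${}^t\Theta\circ\Theta$ is a $2$-cycle on the surface $S\times_{\mathbb P^2}S$, so it can be computed over the generic point of $\mathbb P^2$. It equals $-\pi$, because $(\ell-\ell')^2=-2$.

Two distinct points of $\Pi$ are separated by $W$. By Lemma 2.1, classes in $\mathrm{CH}_4(X^2)^-$ are thus supported on $X\times_\Pi X$, and so are multiples of $\pi_X$. The non-zero idempotent $-\Theta\circ{}^t\Theta$ must therefore equal $\pi_X$. ∎

We use $\Theta$ to identify
$$A_m:=\mathrm{CH}(\mathfrak t^{\otimes m})=\mathrm{CH}(S^m)^-\cong \mathrm{CH}(X^m)^-.$$
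The identification is $\mathfrak S_m$-equivariant. It preserves the property of being supported over a given closed subset of $(\mathbb P^2)^m$.

**Definition 2.4.** A cycle $\gamma$ on $S^m$ or $X^m$ is *negligible* if $\gamma^-$ lies in the $\mathfrak S_m$-submodule generated by $\pi\otimes A_{m-2}$.

On $X^m$ the same condition can be phrased with $\pi_X$. It is therefore unchanged when $x$ and $y$ are exchanged, and each criterion below has a counterpart for $y$.

**Lemma 2.5.** *Cycles supported on $\{x_i=x_j\}$, for $i\neq j$, are negligible. So are multiples of the pull-back of $g_1$ from any factor.*

*Proof.* Since $\Theta$ is supported on the fibre product, we may work on $S^m$. The Beauville–Voisin relations [BV04] are $\Delta_*H=H\times o+o\times H$ and
$$\Delta_{123}=\Delta_{12}o_3+\Delta_{13}o_2+\Delta_{23}o_1-o_1o_2-o_1o_3-o_2o_3.$$
As $H$ and $o$ are invariant, the first relation gives the second assertion. Applying $\pi$ to the first two factors of the second relation leaves $\pi_{12}o_3$. This gives the first assertion, because $\{x_i=x_j\}$ is the union of a diagonal and its image under a sign change. ∎

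## 3. Points on plane curves of low degree

### 3.1. Symmetric cycles

Let $\tilde C\to C$ be a generically étale double cover of reduced projective curves over an algebraically closed field. Assume that every irreducible component of $C$ has irreducible preimage. Let $P$ be the Prym variety of the normalised cover. Let $\tilde C^m_\circ$ be the set of $m$-tuples with pairwise distinct images in $C$.

**Lemma 3.1.** *If $\dim P<l\le m$, then $\mathrm{CH}(\tilde C_\circ^m)^-$ has no non-zero $\mathfrak S_l$-invariants.*

*Proof.* Projecting to the last $m-l$ factors and using Lemma 2.1, we may assume $l=m$. The anti-invariant motive of the normalisation of $\tilde C$ is $\mathfrak h^1(P)$. Hence the invariants in question form a quotient of $\mathrm{CH}(\mathrm{Sym}^m\mathfrak h^1(P))$, in which cycles supported on diagonals vanish.

The anti-invariant part of the diagonal is a non-zero multiple of an ample class $\theta\in \mathrm{CH}^1(\mathrm{Sym}^2\mathfrak h^1(P))=\mathrm{NS}(P)_{\mathbb Q}$. Put $p=\dim P$. By Künnemann's theorems [Kün93, Kün94], we have $\mathrm{Sym}^m\mathfrak h^1(P)=\mathfrak h^m(P)$, which is zero for $m>2p$, and
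$$\theta^{m-p}\colon\mathfrak h^{2p-m}(P)(p-m)\to\mathfrak h^m(P)$$
is an isomorphism for $p\le m\le2p$. So for $m>p$ every class is a multiple of $\theta$, and hence is supported on diagonals. ∎

**Proposition 3.2.** *Let $(d,l)$ be one of $(1,3)$, $(2,6)$, $(3,10)$, and let $I\subset\{1,\dots,m\}$ have at least $l$ elements. Let $\gamma$ be a cycle on $S^m$ or $X^m$, supported on the locus where the $x_i$ with $i\in I$ lie on a curve of degree $d$. If its class is $\mathfrak S_I$-invariant, then $\gamma$ is negligible.*

*Proof.* Let $C$ be an integral plane curve of degree at most $3$ over an algebraically closed extension of $K$. Its preimage in $S$ is irreducible. Indeed, a splitting would have two components of class $aH$ with $2a=\deg C$. Then $a=1$, but every curve in $|H|$ is invariant under the involution.

By Riemann–Hurwitz, the Prym variety has dimension at most $2$, $5$, $9$ for $\deg C=1,2,3$. Adding over components gives the same bounds for reducible curves.

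Now remove the loci $x_i=x_j$ with $i\ne j$ in $I$. What remains of the support condition is the proper image of the incidence variety of pairs $(C,(s_i))$ with $x_i\in C$ for $i\in I$. The reduced fibre of this variety over $(C,(s_j)_{j\notin I})$ is $\tilde C^{|I|}_\circ$, formed with $C_{\rm red}$. By Lemmas 2.1 and 3.1, the class $\gamma^-$ vanishes away from the removed loci. Lemma 2.5 finishes the proof. ∎

### 3.2. Conic bundles with given discriminant

Let $C$ be a line or a reduced conic over an algebraically closed field, with irreducible components $C_j$. Let $\delta\in H^0(\mathcal O_C(6))$ have finite zero scheme $D$. Denote by $\Phi(C,\delta)$ the scheme of symmetric $3\times3$ matrices $F$ with entries in $H^0(\mathcal O_C(2))$, of rank at least $2$ everywhere, and with $\det F=\delta$.

Let $P_j$ be the set of zeros of odd order of $\delta|_{C_j}$. For a non-empty set $J$ of components, let $C_J$ be their union and $P_J$ the symmetric difference of the sets $P_j$, $j\in J$.

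**Lemma 3.3.** *The scheme $\Phi=\Phi(C,\delta)$ is smooth. Its Chow ring is spanned by $1$ and by classes $\beta_J$ of codimension $|P_J|$, where $\beta_J$ is pulled back from $\Phi(C_J,\delta|_{C_J})$.*

*Proof.* View $F$ as a quadratic form on $\mathcal O_C(2)^3$ with values in $\mathcal O_C(6)$. Étale locally on $C\times\Phi$, it reads $ab+\delta c^2$. Over $D$ it thus has, locally, two isotropic subbundles of rank $2$, given by $a=0$ and by $b=0$. The choice of such a subbundle $\Lambda$ defines a Galois étale cover $\tilde\Phi\to\Phi$. Its group is generated by commuting involutions $\tau_p$, one for each point $p$ of $D$.

On $C\times\tilde\Phi$, define $V$ by
$$0\to V\to\mathcal O(2)^3\to \mathcal O(2)^3|_D/\Lambda\to0, \tag{3.1}$$
and let $\ell\subset V|_D$ be the image of $\delta\cdot\mathcal O(-4)^3$. If $\Lambda=\{a=0\}$, then $V$ has coordinates $a'=a/\delta$, $b$, $c$. The form $F/\delta=a'b+c^2$ makes $V$ an $\mathrm{SO}_3$-bundle, and $\ell$ is the isotropic line $b=c=0$.

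Conversely, any $\mathrm{SO}_3$-bundle $V$ with an isotropic line subbundle $\ell\subset V|_D$ has this local form. It gives the bundle $V+\delta^{-1}\ell$ with a form of discriminant $\delta$, and the two constructions are mutually inverse. Let $\mathcal P$ be the smooth stack of pairs $(V,\ell)$. Then $\tilde\Phi$ is an $\mathrm{SL}_3$-torsor over the open substack of $\mathcal P$ on which $V+\delta^{-1}\ell\cong\mathcal O(2)^3$. Hence $\tilde\Phi$ is smooth and $\mathrm{CH}^*(\mathcal P)\to \mathrm{CH}^*(\tilde\Phi)$ is surjective.

We next find generators of $\mathrm{CH}^*(\mathcal P)$. The rational Chow ring of the stack of vector bundles of given rank and degree on $\mathbb P^1$ is generated by the Künneth components of the universal Chern classes [Lar23]. Fixing the determinant in rank $2$ gives a $\mathbb G_m$-torsor over this stack, which is a $\mu_2$-gerbe over one of the two components of $\mathrm{Bun}_{\mathrm{SO}_3}(\mathbb P^1)$. So the Chow ring of $\mathrm{Bun}_{\mathrm{SO}_3}(C_j)$ is generated by the Künneth components of $c_2(V|_{C_j})$ and by the function $\epsilon_j=\pm1$ that distinguishes the two components.

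For a line pair, the map $\mathrm{Bun}(C)\to\mathrm{Bun}(C_1)\times\mathrm{Bun}(C_2)$ has geometric fibres $\mathrm{SO}_3$. These have Chow ring $\mathbb Q$, so pull-back is surjective. Finally, $\mathcal P$ is a tower of affine-space bundles over a product of smooth conic bundles over $\mathrm{Bun}(C)$, one for each point $p$ of $D$. This adds the generators $b_p=c_1(\ell|_p)$.

Now restrict to $\tilde\Phi$. The trivial bundle $\mathcal O(2)^3|_p$ is filtered by $\ker F(p)\subset\Lambda|_p$. Its last graded piece has class $b_p$, and the middle piece is dual to the last. The Whitney formula then gives $b_p^2=0$, and we also see that $\tau_p^*b_p=-b_p$. By (3.1),
$$\mathrm{ch}(V|_{C_j})=3\,\mathrm{ch}(\mathcal O(2))-\sum_p \mathrm{ord}_p(\delta|_{C_j})\,[p]\times e^{b_p}.$$
It follows that $\mathrm{CH}^*(\tilde\Phi)$ is spanned by the square-free monomials in the $\epsilon_j$ and the $b_p$.

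The involution $\tau_p$ fixes $b_{p'}$ for $p'\ne p$. It modifies $V$ at $p$ by $\mathrm{diag}(\delta,\delta^{-1},1)$, that is, by $\mathrm{ord}_p(\delta|_{C_j})$ elementary transformations of the associated ruled surface over $C_j$. It therefore changes the sign of $\epsilon_j$ exactly when $p\in P_j$. The invariant monomials are $1$ and $\beta_J=\prod_{j\in J}\epsilon_j\prod_{p\in P_J}b_p$. ∎

Let $\mathcal B$ be the complex variety of lines, of smooth conics, or of ordered pairs of distinct lines. Let $\mathcal D\to\mathcal B$ be the vector bundle of pairs $(C,\delta)$ with $\delta\in H^0(\mathcal O_C(6))$. Since $f\mapsto\det F$ is dominant, the map
$$\mathcal B_K\to\mathcal D,\qquad C\mapsto(C,\det F|_C)$$
is flat.

**Proposition 3.4.** *For every scheme $\mathcal Z$ of finite type over $\mathcal D$, the pull-back $\mathrm{CH}(\mathcal Z)\to \mathrm{CH}(\mathcal Z\times_{\mathcal D}\mathcal B_K)$ is surjective.*

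*Proof.* By localisation and Noetherian induction on $\mathcal Z$, it suffices to consider a non-empty geometric fibre $\Psi$ of $\mathcal B_K\to\mathcal D$, over a point $(C,\delta)$, and to show that $\mathrm{CH}^*(\Psi)$ is spanned by $1$. This fibre is a limit of open subsets of the product of $\Phi(C,\delta)$ with an affine space. By Lemma 3.3, we must show that each $\beta_J$ vanishes on it.

As $\beta_J$ comes from $C_J$, we may assume $C=C_J$. We may also take the ground field to be the algebraic closure of the residue field of $(C,\delta)\in\mathcal D$. Then $\dim\Psi$ is at most the dimension of the locus in $\mathcal B_K$ on which the numbers $|P_j|$ have the given values.

Binary forms of degree $6d$ with $a$ zeros of odd order have codimension at least $3d-a/2$. Smooth plane curves of degree $d\le2$ depend on $3d-1$ parameters. By flatness, those on which $\det F$ has $a$ zeros of odd order form a family of dimension at most $a/2-1$. Thus $|P_j|\ge2$ for all $j$, and
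$$\dim\Psi\le\sum_{j\in J}\left(\tfrac12|P_j|-1\right)<\sum_{j\in J}(|P_j|-1)\le|P_J|.$$
The last inequality holds because two components meet in only one point. So $\beta_J$ vanishes for dimension reasons. ∎

### 3.3. Points on a conic

**Proposition 3.5.** *Let $2\le m\le12$ be even. Let $\gamma$ be a cycle on $S^m$ or $X^m$, supported on the locus where $x_1,\dots,x_m$ lie on a conic. If $m=12$, assume that its class is invariant under the transposition $(12)$. Then $\gamma$ is negligible.*

*Proof.* By Lemma 2.5 we may work on the open subset of $S^m$ where the $x_i$ are distinct. For each of the three varieties $\mathcal B$, put
$$\mathcal Z=\{(C,\delta,(x_i,z_i)_{i\le m})\mid x_i\in C\text{ distinct},\ z_i^2=\delta(x_i)\}.$$
Then $\mathcal Z\times_{\mathcal D}\mathcal B_K$ parametrises a curve $C$ together with $m$ points of $S$ lying over distinct points of $C$.

*Step 1: non-collinear points.* If the $x_i$ are not collinear, then one of them is separated by $H^0(\mathcal O_C(6))$. On a smooth conic this holds because $\mathcal O_C(6)$ has degree $12$. On a line pair, one of the two lines misses at least one and at most six of the points. That line together with five further lines separates one of the points it misses.

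So $\mathrm{CH}^-$ vanishes on the non-collinear part of $\mathcal Z$. By Proposition 3.4, it vanishes on the non-collinear part of the conic locus in $S^m$. By the same proposition, $\gamma^-$ then comes from a class in $\mathrm{CH}(\mathcal Z)^-$, where $\mathcal B$ is now the variety of lines. If $m=12$, we may average this class under $(12)$.

For $m\le6$ the points are separated, and the class is zero. For $m\geq8$ we claim that it is $\mathfrak S_m$-invariant. Proposition 3.2 with $d=1$ then completes the proof. The claim asserts the vanishing of the image of an idempotent, so by Lemma 2.1 we may fix the line $C=\mathbb P^1$.

*Step 2: the Cayley trick.* Write $[x_i,x_j]$ for the determinant of two coordinate vectors. Every binary form $g$ of degree $m-2$ satisfies Lagrange's identity
$$\sum_i \frac{g(x_i)}{\prod_{j\ne i}[x_i,x_j]}=0. \tag{3.2}$$
Counting dimensions, the $z_i^2$ are the values of a binary sextic, necessarily unique, if and only if
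$$\sum_i \frac{q(x_i)\,z_i^2}{\prod_{j\ne i}[x_i,x_j]}=0 \tag{3.3}$$
for all $q\in\mathbb P:=\mathbb PH^0(\mathcal O(m-8))$.

Let $Q$ be the space of $m$-tuples of distinct points of $\mathbb P^1$, and let $U\to Q$ be the vector bundle with coordinates $z_i$, so that $\mathcal Z\subset U$. Let $\mathcal H\subset U\times\mathbb P$ be the hypersurface (3.3). Its complement is an affine-space bundle over $U\setminus\mathcal Z$. Localisation for higher Chow groups [Blo94], homotopy invariance and Lemma 2.2(a) give $\mathfrak S_m$-equivariant isomorphisms
$$\mathrm{CH}(\mathcal Z)^-\cong \mathrm{CH}(U\setminus\mathcal Z,1)^-\cong \mathrm{CH}((U\times\mathbb P)\setminus\mathcal H,1)^-\cong \mathrm{CH}(\mathcal H)^-.$$
It thus suffices to prove the claim on each geometric fibre $\mathcal H_q$ of $\mathcal H\to\mathbb P$.

*Step 3: the dual curve.* Where $q(x_i)=0$, the variable $z_i$ is free and $\mathrm{CH}^-$ vanishes. Let $Q'\subset Q$ be the complement of these loci. Let $\tilde C_q$ be the curve $v^2=q(x)$, and let $\tilde Q'\subset\tilde C_q^m$ be the preimage of $Q'$.

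At a point $(x_i,v_i)$ of $\tilde Q'$, consider the vectors $z_i=g(x_i)/v_i$, with $g$ a binary form of degree $m/2-1$. By (3.2), they form a maximal isotropic subspace of (3.3). This family of subspaces is equivariant for sign changes and permutations. By Lemmas 2.1 and 2.2(b), it induces an $\mathfrak S_m$-equivariant surjection
$$\mathrm{CH}(\tilde Q')^-\to \mathrm{CH}(\mathcal H_q|_{Q'})^-=\mathrm{CH}(\mathcal H_q)^-.$$

If $q$ is a square, then $\mathrm{CH}(\tilde Q')^-\cong \mathrm{CH}(Q')$. This is the trivial representation $\mathbb Q$, since the diagonals span $\mathrm{CH}^1((\mathbb P^1)^m)$. Otherwise $m\geq10$, and $\tilde C_q$ is irreducible of genus at most $(m-10)/2$. By Lemma 3.1, the group $\mathrm{CH}(\tilde Q')^-$ is then zero if $m=10$, and has no $(12)$-invariants if $m=12$. This proves the claim. ∎

**Remark 3.6.** Passing from $\delta$ to $q$ is a form of Gale duality for points on a line, cf. [EP00]. For $m=14$, which is the case needed for $Y^7$, the dual curve has genus $2$ like the original one, and Step 3 gains nothing.

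## 4. Twelve points on a curve of genus one

### 4.1. The configurations

Suppose that no point of $(p_1,\dots,p_m)\in\Pi^m$ is separated by $W$. Then there is a relation
$$\sum_i c_if(p_i)=0\quad\text{for all } f\in W,\qquad\text{with all } c_i\ne0. \tag{4.1}$$
The values of quadrics in $x$ and the values of quadrics in $y$ are orthogonal for the non-degenerate form $\sum c_ia_ib_i$. Hence, *if $m\le11$, either the $x_i$ or the $y_i$ lie on a conic.*

Let $\Omega\subset\Pi^{12}$ be the set of tuples without a separated point for which the $x_i$ are distinct and not on a conic, and likewise the $y_i$. The next lemma is in the spirit of the theory of self-associated sets [EP00].

**Lemma 4.1.** *Let $\Gamma$ be a geometric point of $\Omega$. There is a reduced curve $E\subset\Pi$, mapped isomorphically onto a plane cubic by the first projection, such that $\Gamma$ is a divisor in $|\mathcal O_E(2,2)|$. Neither projection contracts a component of $E$. The $(1,1)$-forms vanishing on $\Gamma$ form a space of dimension $3$, whose zero scheme is either*

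(i) *the curve $E$, or*

(ii) *the graph of a projectivity, in which $E$ is the unique cubic through $\Gamma$.*

*Proof.* No eleven of the $x_i$ lie on a conic, since the twelfth point would then be separated. The same holds for the $y_i$. By (4.1), the values of $(1,1)$-forms make up an isotropic space, of dimension at most $6$. So three independent $(1,1)$-forms vanish on $\Gamma$. Write them as $M(x)y=M'(y)x$, with $3\times3$ matrices $M,M'$ of linear forms.

*Step 1: suppose that $\det M\equiv0$.* The case $\det M'\equiv0$ is symmetric. If $M$ had generic rank $1$, the three forms would span all multiples of one linear form in $y$, and the $y_i$ would be collinear. So $M$ has generic rank $2$, and its adjugate is $a\cdot u\cdot{}^tv$. Here $a$ is a form, and $u,v$ are vectors of forms without common factor, with $Mu=0$ and ${}^tvM=0$. The three degrees add up to $2$, and $\deg v\geq1$ because the three forms are independent.

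If $u$ were constant, at least eleven of the $y_i$ would differ from it. The adjugate would vanish at the corresponding $x_i$, putting them on a conic. So $u$ and $v$ are linear, and each vanishes at no more than one point. Then $y_i=u(x_i)$ for at least ten indices. Ten of the $y_i$ cannot be collinear, so $u$ is invertible.

The three forms vanish on the graph of $u$. They therefore span its $(1,1)$-equations, and $\Gamma$ lies on this graph. On the graph, (4.1) says that cubics are orthogonal to linear forms. Hence $\Gamma$ imposes at most nine conditions on cubics and lies on a cubic $E$. This cubic is reduced, as $\Gamma$ lies on no conic.

*Step 2: suppose that neither determinant vanishes identically.* The two determinantal cubics contain the $x_i$ and the $y_i$ respectively, so they are reduced. Let $E$ be the zero scheme of the three forms. It maps isomorphically to each cubic over the smooth locus of that cubic. Thus $E$ is a smooth curve outside a finite set, and is a reduced complete intersection.

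*Step 3: $\Gamma$ is a divisor.* In both cases $E$ is reduced and connected, has bidegree $(3,3)$, and satisfies $\omega_E\cong\mathcal O_E$. For $a=1,2$, the space $H^0(\mathcal O_E(a,a))$ has dimension $6a$ and is restricted from $\Pi$. By (4.1), some non-zero $\sigma\in H^0(\mathcal O_E(2,2))$ vanishes on $\Gamma$. Serre duality gives an exact sequence
$$\mathrm{Hom}(\mathcal I_{\Gamma/E}(2,2),\mathcal O_E)\to H^0(\mathcal O_\Gamma(2,2))^\vee\to H^0(\mathcal O_E(2,2))^\vee.$$
So $(c_i)$ lifts to a homomorphism $\phi$. Its support $E_1$ is a union of components of $E$, and it contains $\Gamma$ because all $c_i\ne0$.

A connected component of $E_1$ cannot contain exactly one point of $\Gamma$, since restricting $\phi$ to it would give a relation with a single term. So the connected components that meet $\Gamma$ are contracted by neither projection. If $E_1\neq E$, then one of the two degrees of $E_1$ is at most $2$, and the $x_i$ or the $y_i$ lie on a conic. Therefore $E_1=E$.

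Now $\phi(\sigma)$ is a non-zero constant, so $\sigma$ vanishes on no component. Its zero scheme has length $12$ and equals $\Gamma$. In particular, $\Gamma$ consists of smooth points of $E$. Each component of $E$ contains at least two of them, so none is contracted. In the case of Step 2, it follows that $M$ has rank $2$ along the whole cubic, so $E$ is isomorphic to that cubic.

Finally, $H^0(\mathcal O_E(1,1)(-\Gamma))=0$ shows that exactly three $(1,1)$-forms vanish on $\Gamma$. In case (ii), the cubic is unique because $H^0(\mathcal O_E(3)(-\Gamma))=H^0(\mathcal O_E(-1))=0$. ∎

### 4.2. Their contribution to the Chow group

By Lemma 4.1, tuples in $\Omega$ impose exactly eleven conditions on $W$, and any eleven of their points are independent. So $\Omega$ is open in the closed set of tuples that fail to impose independent conditions.

Let $A'\subset A_{12}$ be spanned by the negligible classes and by the classes supported where the $x_i$ or the $y_i$ lie on a conic. By Lemma 2.1, taking closures defines a surjection $\mathrm{CH}(\mathcal X_{12}|_\Omega)^-\to A_{12}/A'$.

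The fibre of $\mathcal X_{12}$ over $\Gamma\in\Omega$ is the product of an affine space with the cone $\sum c_iw_i^2=0$. The values of $(1,1)$-forms give a maximal isotropic subspace of this cone. Pulling back to this family of subspaces and using Lemma 2.2(b), we obtain an $\mathfrak S_{12}$-equivariant surjection
$$\vartheta\colon \mathrm{CH}(\Omega)\to A_{12}/A'.$$
By Lemma 2.5 and Proposition 3.2, the map $\vartheta$ kills

1. multiples of the pull-backs of $g_1$ and $g_2$ from the factors;
2. $\mathfrak S_{12}$-invariant cycles, since the $x_i$ lie on a cubic;
3. $\mathfrak S_I$-invariant cycles along which the $x_i$, $i\in I$, are collinear, provided $|I|\geq3$.

Let $\Sigma\subset\mathfrak S_{12}$ be the subgroup generated by $(12),(34),\dots,(11\;12)$.

**Proposition 4.2.** *The map $\vartheta$ vanishes on $\mathrm{CH}(\Omega)^\Sigma$. Consequently, $A_{12}^\Sigma\subset A'$.*

*Proof.* Divide $\Omega$ into four strata, according to the type (i) or (ii) and according to whether $E$ is singular. Each stratum maps to the parameter space $\mathcal G$ of its curves $E$, which is locally closed in $\mathrm{Gr}(3,9)$ or in $\mathrm{PGL}_3\times|\mathcal O_{\mathbb P^2}(3)|$. Classes of kinds 1–3 extend to classes of the same kind on the closure of a stratum. It therefore suffices to show that they span a space containing the $\Sigma$-invariant classes on each stratum.

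*Singular curves.* Here $\mathrm{Pic}^0(E)$ is $\mathbb G_m$ or $\mathbb G_a$, and each component of the smooth locus of $E$ is a torsor under it. Fix the distribution of the twelve points among the components. The condition $\sum p_i\in|\mathcal O_E(2,2)|$ then defines a torsor under $\mathrm{Pic}^0(E)^{11}$. So the Chow groups of the fibres over $\mathcal G$ are spanned by their irreducible components.

Each of these is invariant under permutations of the points lying on one component of $E$. If $E$ is irreducible, its closure is of kind 2. Otherwise some component of $E$ has bidegree $(1,d)$ with $d\geq1$. This component carries $2+2d\geq4$ of the points, and we obtain a cycle of kind 3. Now apply Lemma 2.1.

*Smooth curves.* Here $\mathcal G$ may be taken to be the open set of all smooth curves of the given type. Let $\mathcal E\to\mathcal G$ be the universal curve, and take powers over $\mathcal G$.

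Any $k\le5$ distinct points of $E$ impose independent conditions on $(1,1)$-forms and on plane cubics. So the complement of the diagonals in $\mathcal E^k$ is open in a Grassmann bundle over an open subset of $\Pi^k$ in type (i). In type (ii), it is open in a projective bundle over an open subset of $\mathrm{PGL}_3\times(\mathbb P^2)^k$. By induction on $k\le 5$, the ring $\mathrm{CH}^*(\mathcal E^k)$ is generated over $\mathrm{CH}^*(\mathcal G)$ by diagonals and by pull-backs of $g_1$ and $g_2$.

Our stratum is open in
$$\bar\Omega=\{(p_i)\in\mathcal E^{12}\mid \textstyle\sum p_i\in|\mathcal O_E(2,2)|\}\cong\mathcal E^{11}.$$
Let $r_j\in E$ be the third point of intersection of the cubic with the line through $x_{2j-1}$ and $x_{2j}$. The condition defining $\bar\Omega$ expresses $r_6$ in terms of $r_1,\dots,r_5$. Hence $\bar\Omega/\Sigma$ is a fibre product of six $\mathbb P^1$-bundles over $\mathcal E^5$. Every $\Sigma$-invariant class on $\bar\Omega$ is therefore a polynomial in divisor classes, with coefficients in $\mathrm{CH}^*(\mathcal G)$.

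By the theorem of the cube on the generic fibre, $\mathrm{CH}^1(\mathcal E^{11})$ is spanned by pull-backs from $\mathcal E^2$. It is thus spanned by $\mathrm{CH}^1(\mathcal G)$, the pull-backs of $g_1$ and $g_2$, and the diagonals. The diagonals do not meet $\Omega$. So a $\Sigma$-invariant class on the stratum is a sum of classes of kind 1 and of a class pulled back from $\mathcal G$, which is of kind 2. ∎

## 5. The Franchetta property

Call an element of $A_m$ *tautological* if it is a linear combination of permutations of $\pi^{\otimes m/2}$. For odd $m$ this means that it is zero.

**Theorem 5.1.** *Every element of $A_m$ with $m\le11$, and every element of $A_{12}^\Sigma$, is tautological. These groups inject into cohomology.*

*Proof.* The connected group $\mathbb G_m$ acts on $\mathcal X_m$ by $(f,w_i)\mapsto(\lambda^2f,\lambda w_i)$, and so acts trivially on its Chow group. The element $\lambda=-1$ is the product of all the sign changes. Hence $A_m=0$ for odd $m$.

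Let $2\le m\le10$ be even. By Lemma 2.1 and the observation after (4.1), the group $A_m$ is spanned by classes supported where the $x_i$ or the $y_i$ lie on a conic. These are negligible by Proposition 3.5. For $m=12$, Proposition 4.2 gives $A_{12}^\Sigma\subset A'$. Averaging over $\Sigma$ and applying Proposition 3.5 shows that these classes are negligible too. The first assertion follows by induction from $A_0=\mathbb Q$.

The cohomology of $\mathfrak t$ has dimension $21\geq m/2$. So the tensors attached to the different pairings of $\{1,\dots,m\}$ are linearly independent in cohomology. ∎

Let $\mathcal U$ be the moduli stack of double EPW quartics, marked with the classes $h_1,h_2$ of their two Lagrangian fibrations, and put $h=h_1+h_2$. The construction via $(1,1)$-conics [IKKR17] gives a dominant map $W\dashrightarrow\mathcal U$. We denote the resulting fourfold over $K$ by $Y_K$. The next proposition follows the method of Bülles [Bül20], as refined in [FLV21].

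**Proposition 5.2.** *There are morphisms $u\colon\mathfrak h(Y_K)\to\mathfrak n$ and $v\colon\mathfrak n\to\mathfrak h(Y_K)$ over $K$ with $v\circ u=\mathrm{id}$, where $\mathfrak n$ is a finite direct sum of $\mathrm{Sym}^2\mathfrak t$ and of motives $\mathbb 1(-j)$ and $\mathfrak t(-j)$ with $j\geq0$.*

*There is also a split injection $e_2\colon\mathfrak t\to\mathfrak h(Y_K)$ over $K$. In cohomology it is a similitude onto $\langle h_1,h_2\rangle^\perp\subset H^2$, and the induced product map $\mathrm{Sym}^2\mathfrak t\to\mathfrak h(Y_K)$ is split injective.*

*Proof.* The even Clifford algebra of $X\to\mathbb P^2$ gives an Azumaya algebra on $S$. By [CKKM19, Thm. 5.1], projecting twisted ideal sheaves of conics to the derived category of this algebra induces a birational map from $Y_K$ to a moduli space of stable twisted sheaves supported on curves in $|H|$. The algebra and the functor are defined over $K$, and hence so is this map. It is an isomorphism, because the geometric nef cone of $Y_K$ is spanned by the isotropic classes $h_1,h_2$ and so is the whole closed positive cone.

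Let $e\in \mathrm{CH}^*(Y_K\times S)$ be the Mukai vector of a twisted universal sheaf over $K$. Let $e^\vee$ be obtained by changing the signs of its components of odd codimension. Markman's formula ([Mar02, Thm. 1], and [Bül20, Sec. 2.1] for twisted sheaves) says that $\Delta_{Y_K}$ is the fourth Chern class of the class with Chern character
$$-\mathrm{pr}_{13*}(\mathrm{pr}_{12}^*e^\vee\cdot \mathrm{pr}_{32}^*e). \tag{5.1}$$

The part of $e$ invariant under the involution of $S$ comes from $Y_K\times\mathbb P^2$. Let $e_k$ be the component of codimension $k$ of the anti-invariant part. Then $e_0=e_1=0$, and $e_k$ is a morphism $\mathfrak t(2-k)\to\mathfrak h(Y_K)$. So (5.1) is a sum of exterior products $a\times b$ and of terms $\pm e_l\circ{}^te_k$, of codimension $k+l-2\geq2$. Consequently, $\Delta_{Y_K}$ is a linear combination of cycles
$$a\times b,\qquad (a\times b)\cdot(e_l\circ{}^te_k),\qquad (e_2\circ{}^te_2)^2,$$
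where the square is an intersection product. These factor through $\mathbb 1(-\mathrm{codim}\, b)$, through $\mathfrak t(2-l-\mathrm{codim}\, b)$, and through $\mathrm{Sym}^2\mathfrak t$, respectively. This gives $u$ and $v$.

Choose an isomorphism $\bar K\cong\mathbb C$. Only the last term can act non-trivially on $H^{4,0}$, so $e_2$ is non-zero on $H^{2,0}$. The Hodge structure of $\mathfrak t$ is irreducible of rank $21$, so $e_2$ maps it isomorphically onto $\langle h_1,h_2\rangle^\perp$.

Let $s\colon\mathrm{Sym}^2\mathfrak t\to\mathfrak h(Y_K)$ be the product map. By the Fujiki relation, ${}^te_2\circ h^2\circ e_2$ and ${}^ts\circ s$ are invertible in cohomology. By Theorem 5.1, we have $\mathrm{End}(\mathfrak t)=\mathbb Q$, and $\mathrm{End}(\mathrm{Sym}^2\mathfrak t)$ is a finite-dimensional algebra that injects into cohomology. So the first map is a non-zero scalar and the second is invertible. ∎

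To pass to an arbitrary double EPW quartic $Y$, choose an arc $\operatorname{Spec}\mathbb C[[s]]\to\mathcal U$ centred at $Y$ whose generic point factors through an embedding $K\subset\mathbb C((s))$. To find one, take an étale neighbourhood of $Y$ in $\mathcal U$, and a smooth model, proper over this neighbourhood, of its pull-back to an open subset of $W$. At a point above $Y$, substitute algebraically independent power series for the local coordinates.

The specialisation maps $\mathrm{CH}^*(Y_K^n)\to \mathrm{CH}^*(Y^n)$ are compatible with products, correspondences and cycle classes [Ful98, Sec. 20.3]. Their images contain $\mathrm{GDCH}^*(Y^n)$.

**Theorem 5.3.** *The Franchetta property holds for the $n$-th powers of double EPW quartics when $n\le6$. It holds for the $m$-th powers of Verra fourfolds and of $K3$ surfaces of degree $2$ when $m\le11$.*

*Proof.* By Proposition 5.2, the motive of $Y_K^n$ is a summand of a sum of twists of motives $\mathfrak t^{\otimes a}\otimes(\mathrm{Sym}^2\mathfrak t)^{\otimes b}$ with $a+b\le6$. Either $a+2b\le11$, or $(a,b)=(0,6)$. Theorem 5.1 shows that $\mathrm{CH}^*(Y_K^n)$ injects into cohomology. By specialisation, so does $\mathrm{GDCH}^*(Y^n)$.

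The other two cases follow in the same way from $\mathfrak h(X)=\mathfrak h(\Pi)\oplus\mathfrak t(-1)$ and $\mathfrak h(S)=\mathfrak h(\mathbb P^2)\oplus\mathfrak t$, since $W$ dominates both moduli stacks. ∎

## 6. The Beauville–Voisin–Franchetta conjecture for powers of double EPW quartics

The idea of controlling divisors on special fibres by the Franchetta property for powers comes from [LV]. We combine it with known results on $K3$ surfaces.

Let $S_0$ be a complex projective $K3$ surface with transcendental lattice of rank $r$. Let $R(S_0^m)$ be the subring of $\mathrm{CH}^*(S_0^m)$ generated by divisors and diagonals. By the relations of [BV04], these rings are stable under composition of correspondences. We use three facts.

- $R(S_0^m)$ injects into cohomology for $m\le2r+1$ [Voi08, Prop. 2.2].
- It does so for all $m$ if $\mathfrak h(S_0)$ is finite-dimensional [Yin15].
- $\mathfrak h(S_0)$ is finite-dimensional if $r\le3$ [Ped12].

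Fix a double EPW quartic $Y$ of Picard rank $\rho$, and an arc as in Section 5.

**Lemma 6.1.** *After a finite base change of the arc, $S$ specialises to a projective $K3$ surface $S_0$ with $r=23-\rho$. The motive $\mathfrak h(S_0)$ is finite-dimensional if and only if $\mathfrak h(Y)$ is.*

*Proof.* The map $e_2$ embeds $H^2(S)_{\rm prim}$ into $H^2(Y_K)$, so $H^2(S)$ is unramified over $\mathbb C((s))$. A $K3$ surface over $\mathbb C((s))$ with unramified $H^2$ extends, after a finite base change, to a smooth proper algebraic space with a projective $K3$ surface as special fibre. This is the criterion of Kulikov and Persson–Pinkham, in the form given in [LM18]. Cycles specialise in such families as they do for schemes, see [Rie14].

We thus obtain a summand $\mathfrak t_0$ of $\mathfrak h(S_0)$ with Tate complement, and specialisations $\mathfrak n_0,u_0,v_0,e_2$ of the data in Proposition 5.2. The map $e_2$ identifies the rational transcendental Hodge structures of $S_0$ and $Y$, which gives $r=23-\rho$. The last assertion holds because $\mathfrak t_0$ is a summand of $\mathfrak h(Y)$, and $\mathfrak h(Y)$ is a summand of $\mathfrak n_0$. ∎

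**Theorem 6.2.** *Let $n\le6$. The map*
$$\mathrm{cl}\colon\langle \mathrm{CH}^1(Y^n),\mathrm{GDCH}^*(Y^n)\rangle\to H^*(Y^n,\mathbb Q)$$
*is injective if and only if $n\le23-\rho$ or $\mathfrak h(Y)$ is finite-dimensional. In particular, it is injective whenever $(n,\rho)\notin\{(5,19),(6,18),(6,19)\}$.*

*Proof.* A class in $\mathrm{CH}(\mathfrak n_0^{\otimes n})$ has components in groups $\mathrm{CH}(S_0^m)$ with $m\le2n$. Let $R(Y^n)$ be the space of $\gamma\in \mathrm{CH}^*(Y^n)$ such that all components of $u_0^{\otimes n}(\gamma)$ lie in the rings $R(S_0^m)$. It has the following three properties.

*It contains $\mathrm{GDCH}^*(Y^n)$.* Such a class is the specialisation of a class over $K$. The components of the latter are tautological by Theorem 5.1, and they specialise into $R(S_0^m)$ by (2.1).

*It contains $\mathrm{CH}^1(Y^n)$.* All the twists in $\mathfrak n_0$ have $j\geq0$. So the components of a divisor class have codimension at most $1$ on $S_0^m$.

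*It is a subring.* Let $\mu\colon\mathfrak n\otimes\mathfrak n\to\mathfrak n$ be the composition of $v\otimes v$, the intersection product and $u$. This morphism is defined over $K$, and its components lie in groups $A_m$ with $m\le6$. They are therefore tautological. For the specialisation $\mu_0$ we have
$$u_0^{\otimes n}(\gamma\cdot\gamma')=\mu_0^{\otimes n}\bigl(u_0^{\otimes n}(\gamma)\otimes u_0^{\otimes n}(\gamma')\bigr),$$
which proves the assertion.

Since $u_0$ is split injective, $R(Y^n)$ injects into cohomology as soon as $R(S_0^m)$ does for all $m\le2n$. This is the case if $n\le r$ or if $\mathfrak h(S_0)$ is finite-dimensional. By Pedrini's theorem, only the cases $4\le r<n\le6$ can fail both conditions. These are the three listed pairs.

Conversely, assume that $n>r$ and that the cycle class map in the statement is injective. Let $\pi'$ be the transcendental projector of $S_0$, and put
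$$\omega=\det\bigl(\pi'_{2i-1,2j}\bigr)_{1\le i,j\le r+1}\in \mathrm{CH}(S_0^{2r+2}).$$
Up to a scalar, this is the projector onto $\wedge^{r+1}(S_0,\pi')$, so it is homologically trivial. Let $\omega'$ be its average under the group generated by the transpositions $(2i-1\;\,2i)$.

The split injection $(\mathrm{Sym}^2\mathfrak t_0)^{\otimes(r+1)}\to\mathfrak h(Y^{r+1})$ sends $\omega'$ to $\det(L_{ij})$. Here $L=(e_2\otimes e_2)\pi'$, and $L_{ii}$ is its restriction to the diagonal.

The class $L$ differs by products of divisors from the specialisation of $(e_2\otimes e_2)\pi$, and we claim that this specialisation is generically defined. The cohomology class of $(e_2\otimes e_2)\pi$ is a multiple of the dual of the Beauville–Bogomolov form on $\langle h_1,h_2\rangle^\perp$, which is monodromy invariant over $\mathcal U$. Spread the cycle out, restrict it to a multisection of $W\dashrightarrow\mathcal U$, push it forward and divide by the degree. This gives a cycle over $\mathcal U$ with the same cohomology class. The two cycles agree on $Y_K^2$, because $\mathrm{CH}^*(Y_K^2)$ injects into cohomology.

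Our assumption now gives $\det(L_{ij})=0$, and hence $\omega'=0$. The formal span of the pairings of $2r+2$ letters is the multiplicity-free sum of the Specht modules whose rows all have even length. The determinant is alternating in $r+1$ letters, so it lies in the summand of shape $(2^{r+1})$. Its average is formally non-zero, being the determinant of a generic symmetric matrix. It therefore generates that irreducible summand. So $\omega$ is a linear combination of permutations of $\omega'$, and vanishes. Thus $\mathfrak h(S_0)$ is finite-dimensional, and so is $\mathfrak h(Y)$ by Lemma 6.1. ∎

## Glossary of notation

| Symbol | Meaning | Section |
|---|---|---|
| $\Pi$, $W$, $K$ | $\mathbb P^2\times\mathbb P^2$, the space of $(2,2)$-forms, its function field | 2.1 |
| $X$, $S$ | the generic Verra fourfold and its $K3$ surface | 2.1 |
| $\mathrm{CH}^-$ | classes anti-invariant under every sign change | 2.1 |
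| $\pi$, $\mathfrak t$, $A_m$ | the anti-invariant projector of $S$, its motive, $\mathrm{CH}(\mathfrak t^{\otimes m})$ | 2.3 |
| $\Omega$, $\Sigma$ | the twelve-point stratum, the group $\mathfrak S_2^6$ | 4 |
| $\mathcal U$, $Y_K$ | the moduli stack, the generic double EPW quartic | 5 |
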